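\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{\sl Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\RuHom}{\operatorname{R}\!\underline{\operatorname{Hom}}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{{\sf Gr}\,}
\newcommand{\Bimod}{{\sf Bimod}}
\newcommand{\Der}{{\sf D}}
\newcommand{\lot}{\otimes^{\mathrm{L}}_{A}}

\numberwithin{equation}{section}

\begin{document}

\title[Local duality without finite cohomological dimension]{Local Duality for Connected $\mathbb{Z}$-algebras without Finite Cohomological Dimension}
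\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a form of local duality for every right Ext-finite connected $\Z$-algebra, and we determine exactly which connected $\Z$-algebras satisfy local duality in its usual derived form. In particular, the latter can be tested on simple modules. As applications, we show that the two-sided Artin--Schelter condition forces a locally finite algebra to be Ext-finite, periodic and of finite self-injective dimension, and we prove that AS-regularity and ASF-regularity are equivalent without assuming a balanced dualizing complex.
\end{abstract}

\maketitle

We fix a field $k$. All algebras, categories and functors below are $k$-linear.

\section{Introduction}

Local duality expresses the local cohomology of every module in terms of the local cohomology of the ring, and it underlies Serre duality for noncommutative projective schemes. For connected graded algebras it is due to Yekutieli \cite{Ye} and Van den Bergh \cite[Theorem 5.1]{VdB}. Many noncommutative spaces have coordinate rings which are $\Z$-algebras rather than graded algebras \cite{BP}, \cite{VdBq}, and this led Mori and Nyman \cite{MN} to study the formula
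\begin{equation} \label{eqn.ld}
D\R\tau(M) \cong \RuHom_{A}(M, D\R\tau(A))
\end{equation}
over a connected $\Z$-algebra $A$. Here $\tau$ is the torsion functor and $D$ is the graded $k$-dual.

In \cite[Theorem 6.11]{MN}, formula (\ref{eqn.ld}) is stated for modules over any right Ext-finite $A$. The corrigendum \cite[Theorem 2.1]{MNc} adds the hypothesis that $\tau$ has finite cohomological dimension. This hypothesis also appears in Van den Bergh's theorem, and in its extension to abstract torsion classes by Vyas and Yekutieli \cite{VY}. Mizuno \cite[Theorem 3.21]{Mi} treats unbounded complexes, on the way to an existence theorem for balanced dualizing complexes over noetherian $\Z$-algebras of finite cohomological dimension.

Our purpose is to replace these sufficient conditions by necessary and sufficient ones. We first show, in Theorem \ref{thm.J}, that if $A$ is right Ext-finite, then $D\R\tau(A)$ is represented by a complex $J$ of bimodules, injective on the right, such that
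$$
D\R\tau(M) \cong \uHom^{\bullet}_{A}(M,J)
$$
for every bounded below complex $M$. No bound on cohomological dimension is needed, and for locally finite algebras the existence of such a $J$ is equivalent to right Ext-finiteness. The complex $J$ need not compute $\RuHom$. Our main result, Theorem \ref{thm.ld}, settles when (\ref{eqn.ld}) itself holds. It says that for an \emph{arbitrary} connected $\Z$-algebra, the canonical morphism (\ref{eqn.ld}) is invertible for all unbounded complexes of bimodules if and only if it is invertible for the simple modules, and that this happens if and only if, for all $j$ and $n$, some projection $e_{j}(A/A_{\geq m}) \to e_{j}(A/A_{\geq n})$ factors through a perfect complex. We give an algebra of infinite cohomological dimension which satisfies this criterion, and a noetherian algebra for which (\ref{eqn.ld}) is false.

Since only simple modules need to be tested, one can now \emph{deduce} the finiteness conditions which were previously assumed. Suppose $A$ is locally finite and satisfies, on both sides, the Artin--Schelter condition on the groups $\Ext^{q}(S,A)$ with $S$ simple. We prove that $A$ satisfies local duality, is Ext-finite, has finite cohomological and self-injective dimension, and has a Nakayama isomorphism (Proposition \ref{prop.nak} and Theorem \ref{thm.gor}). In particular, finite injective dimension is redundant in the definition of a locally finite AS-Gorenstein graded algebra. The closest earlier results we know of assume a noetherian algebra with a balanced dualizing complex; see \cite{DW} and \cite[Section 9]{LPWZ}.

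We then turn to regularity. In \cite[Theorem 7.10]{MN}, AS-regularity and ASF-regularity are shown to agree when $A$ is Ext-finite, $A_{ii}=k$, and the left and right derived torsion of $A$ are isomorphic. In \cite{MN2}, the existence of a Nakayama isomorphism is built into a stronger notion, ASF$^{++}$-regularity, and it is left open whether AS-regularity provides one. Theorem \ref{thm.reg} shows that it does, and proves the equivalence assuming only that each $A_{ii}$ is finite dimensional. It follows that the duality \cite[Theorem 7.8]{MN} holds without the hypothesis added to it in \cite{MNc}.

The paper is arranged as follows. Section \ref{sec.conn} fixes notation and shows that the torsion functor detects Ext-finiteness. Section \ref{sec.hom} constructs the canonical morphisms we use. Section \ref{sec.ld} contains the two duality theorems and the examples, and Sections \ref{sec.gor} and \ref{sec.reg} contain the applications.

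\section{Connected $\Z$-algebras} \label{sec.conn}

We follow the conventions of \cite{MN}. From now on $A=\bigoplus_{i,j}A_{ij}$ is a \emph{connected} $\Z$-algebra: $A_{ij}=0$ for $i>j$, and $A_{ii}$ is a division ring with unit $e_{i}$. The letter $B$ denotes an arbitrary $\Z$-algebra. We write $\Gr A$ for the category of graded right $A$-modules, $\Bimod(B-A)$ for the category of bigraded bimodules, and $\Der(-)$ for the unbounded derived category. Put $A_{\geq n}=\bigoplus_{j-i \geq n}A_{ij}$ and $A_{0}=A/A_{\geq 1}$, and for $n \geq 1$ put
$$
P_{j}=e_{j}A, \qquad T_{j,n}=e_{j}(A/A_{\geq n}), \qquad S_{j}=T_{j,1}.
$$
The left-handed versions are $Ae_{j}$, $T^{o}_{j,n}=(A/A_{\geq n})e_{j}$ and $S^{o}_{j}=T^{o}_{j,1}$. Left $A$-modules are right modules over the connected $\Z$-algebra $\widetilde{A^{op}}$ with components $A_{-j,-i}$ \cite[Proposition 2.2]{MN}, so each result below has a left-handed version.

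A module is \emph{free} if it is a direct sum of modules $P_{j}$. A module vanishing in degrees less than $h$ has a minimal free resolution whose terms are generated in degrees at least $h$ \cite[Proposition 4.4]{MN}. The algebra $A$ is \emph{right Ext-finite} if the minimal free resolution of each $S_{j}$ has finitely generated terms, and \emph{Ext-finite} if this holds on both sides.

We call $A$ \emph{locally finite} if each $A_{ij}$ is finite dimensional over $k$, and \emph{right locally finite} if each $A_{ij}$ is finite dimensional over $A_{jj}$. A right Ext-finite algebra is right locally finite. Indeed, if finitely many elements $a_{t} \in A_{ih_{t}}$ generate $e_{i}A_{\geq 1}$, then $A_{ij}=\sum_{t}a_{t}A_{h_{t}j}$ for $j>i$, and we may induct on $j-i$.

\subsection{The torsion functor}
For $M \in \Gr A$, let $\tau M$ be the submodule of elements which generate right-bounded submodules, so that $(\tau M)_{j}=\varinjlim_{n}\Hom(T_{j,n},M)$. This defines a left exact functor for every connected $A$. For a bimodule we set $\tau M=\bigoplus_{i}\tau(e_{i}M)$. The left-handed torsion functor is denoted $\tau^{o}$.

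Derived functors are computed with K-injective and K-projective resolutions. These exist for modules and for bimodules, and they are preserved by $M \mapsto e_{i}M$ and $M \mapsto Me_{j}$; see \cite[Section 2]{Mi}. For every $M \in \Der(\Gr A)$ we therefore have
\begin{equation} \label{eqn.colim}
\R^{q}\tau(M)_{j}=\varinjlim_{n}\Hom_{\Der(\Gr A)}(T_{j,n},M[q]).
\end{equation}
The inclusion of $\tau$ in the identity functor induces $\sigma_{M}:\R\tau(M) \to M$. In terms of (\ref{eqn.colim}), it is composition with $P_{j} \to T_{j,n}$.

\begin{lemma} \label{lemma.bounded}
If $N \in \Gr A$ is right-bounded, then $\sigma_{N}$ is an isomorphism.
\end{lemma}

\begin{proof}
The kernel of $P_{j} \to T_{j,n}$ has a free resolution generated in degrees at least $j+n$. For large $n$, the module $N$ vanishes in these degrees, so $\RHom(T_{j,n},N) \to \RHom(P_{j},N)$ is an isomorphism.
\end{proof}

\begin{proposition} \label{prop.extfinite}
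Suppose $A$ is right locally finite and $\R^{q}\tau(\bigoplus_{h}S_{h})=0$ for all $q>0$. Then $A$ is right Ext-finite.
\end{proposition}

\begin{proof}
We first show, by induction on $q$, that for each $j$ we have $\Ext^{q}(S_{j},S_{h})=0$ for $h \gg 0$. This is clear for $q=0$, so let $q>0$. Products in $\Gr A$ are formed degreewise, so $\bigoplus_{h}S_{h}=\prod_{h}S_{h}$. Choose
$$
\xi=(\xi_{h}) \in \prod_{h}\Ext^{q}(S_{j},S_{h})=\Ext^{q}\Bigl(S_{j},\bigoplus_{h}S_{h}\Bigr)
$$
with $\xi_{h} \neq 0$ whenever $\Ext^{q}(S_{j},S_{h}) \neq 0$. By (\ref{eqn.colim}) and the hypothesis, the pullback of $\xi$ to some $T_{j,n}$ is zero. Thus every $\xi_{h}$ is in the image of $\Ext^{q-1}(N,S_{h})$, where $N=\ker(T_{j,n} \to S_{j})$. Since $N$ has finite length, this group vanishes for $h \gg 0$ by induction, as required.

Now let $F$ be the minimal free resolution of $S_{j}$. As $\Hom(F_{q},S_{h})=\Ext^{q}(S_{j},S_{h})$, each $F_{q}$ is generated in finitely many degrees. If $F_{q-1}$ is finitely generated, then $(F_{q-1})_{h}$ is finite dimensional over $A_{hh}$ for all $h$. Hence the image of $F_{q}$ in $F_{q-1}$ is finitely generated, and by minimality so is $F_{q}$.
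\end{proof}

\section{Internal Hom functors and perfect complexes} \label{sec.hom}

We use the internal tensor and Hom functors and the duality functor of \cite[Sections 4 and 5]{MN}. On bimodules they are given by
\begin{gather*}
(M \otimes_{A}N)_{ij}=e_{i}M \otimes_{A}Ne_{j}, \qquad \uHom_{A}(M,N)_{ij}=\Hom(e_{j}M,e_{i}N), \\
(DM)_{ij}=\Hom_{k}(M_{ji},k),
\end{gather*}
and for one-sided modules the superfluous index is dropped. An object of $\Der(\Gr A)$ is \emph{perfect} if it is isomorphic to a bounded complex of finitely generated free modules.

Fix an injective resolution $A \to E$ in $\Bimod(A-A)$. Then $e_{i}E$ and $Ee_{j}$ are injective resolutions of $e_{i}A$ and $Ae_{j}$ \cite[Lemma 2.3]{MN}. For a complex $X$ of right modules, let
$$
X^{\vee}=\uHom^{\bullet}_{A}(X,E).
$$
This is a complex of left modules whose degree $i$ part is $\RHom(X,P_{i})$. We use the same notation with the sides exchanged. Finally, put $\Gamma=\tau E$. This complex represents $\R\tau(A)$, and
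\begin{equation} \label{eqn.gamma}
\Gamma e_{j}=\varinjlim_{n}T_{j,n}^{\vee} \subset P_{j}^{\vee}=Ee_{j}.
\end{equation}

\subsection{Biduality}
If $Y$ is a complex of left modules, then $Y^{\vee}$ is K-injective, because $Y \otimes_{k}-$ is exact. The same holds for $X^{\vee}$. Adjointness of Hom and tensor thus gives natural isomorphisms of Hom spaces in the derived categories:
\begin{equation} \label{eqn.adj}
\Hom(X,Y^{\vee}) \cong \Hom_{\Der(\Bimod(A-A))}(Y \otimes_{k}X,A) \cong \Hom(Y,X^{\vee}).
\end{equation}
The biduality morphism $\delta_{X}:X \to X^{\vee\vee}$ corresponds to the identity of $X^{\vee}$. In particular,
\begin{equation} \label{eqn.nonzero}
X^{\vee} \not\cong 0 \quad \mbox{implies} \quad \delta_{X} \neq 0.
\end{equation}
Since $\delta$ is invertible on $e_{i}A$ and $Ae_{i}$, the functors $(-)^{\vee}$ are inverse dualities between perfect complexes of right and of left modules.

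\subsection{The local duality morphism}
Let $F \to M$ be a K-projective resolution of a complex of right modules, and let $F \otimes_{A}E \to I$ be a K-injective resolution. As $F \to F \otimes_{A}E$ is a quasi-isomorphism, $I$ represents $M$. The maps
\begin{gather*}
F \otimes_{A}X^{\vee} \to \Hom^{\bullet}(X,F \otimes_{A}E) \to \Hom^{\bullet}(X,I), \\
F \otimes_{A}\tau E \to \tau(F \otimes_{A}E) \to \tau I
\end{gather*}
define natural morphisms, compatible with triangles,
$$
\operatorname{ev}_{M,X}:M \lot X^{\vee} \to \RHom(X,M), \qquad \gamma_{M}:M \lot \Gamma \to \R\tau(M).
$$
By construction, the degree $j$ part of $\gamma_{M}$ is $\varinjlim_{n}\operatorname{ev}_{M,T_{j,n}}$, and $\sigma_{M}\gamma_{M}$ is the morphism
$$
\varepsilon_{M}=M \lot \sigma_{A}:M \lot \Gamma \to M.
$$

The same construction defines $\gamma_{M}$ for $M \in \Der(\Bimod(B-A))$, and then $e_{i}\gamma_{M}=\gamma_{e_{i}M}$. Since $D(F \otimes_{A}\Gamma) \cong \uHom^{\bullet}_{A}(F,D\Gamma)$ by \cite[Corollary 6.2]{MN}, the dual of $\gamma_{M}$ is a morphism
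$$
\lambda_{M}:D\R\tau(M) \to \RuHom_{A}(M,D\R\tau(A))
$$
in $\Der(\Bimod(A-B))$. As $D$ is exact and faithful, $\lambda_{M}$ is invertible if and only if $\gamma_{M}$ is.

\begin{lemma} \label{lemma.ev}
\begin{enumerate}
\item If $X$ is perfect, then $\operatorname{ev}_{M,X}$ is invertible for every complex $M$.
\item If $M$ is a module, then every morphism $X \to M$ in the image of $H^{0}(\operatorname{ev}_{M,X})$ factors through a perfect complex.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds for $X=P_{j}$, and hence for all perfect $X$. For (2), let $F$ be a free resolution of $M$. Any finite set of basis elements of $F$ lies in a finite set of basis elements which spans a subcomplex. So $F$ is a directed union of bounded complexes $C$ of finitely generated free modules, and a given class in $H^{0}(F \otimes_{A}X^{\vee})$ comes from some $H^{0}(C \otimes_{A}X^{\vee})$. By naturality of $\operatorname{ev}$, the corresponding morphism $X \to M$ factors through $C \to M$.
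\end{proof}

\section{Local Duality} \label{sec.ld}

\subsection{Ext-finite algebras}
We begin with a version of local duality which needs only right Ext-finiteness. The point is to retain a complex of injectives, and not only its class in the derived category. This idea is familiar from Krause's work on noetherian schemes \cite{Kr}.

\begin{lemma} \label{lemma.bimodres}
If $A$ is right Ext-finite, there is a resolution $\cdots \to L_{1} \to L_{0} \to A \to 0$ in $\Bimod(A-A)$ such that, for every right module $N$ of finite length, $N \otimes_{A}L$ is a resolution of $N$ by finitely generated free modules.
\end{lemma}

\begin{proof}
Regard $A_{0}=\bigoplus_{i}A_{ii}$ as a subalgebra of $A$. We construct $L_{q}=A \otimes_{A_{0}}W_{q} \otimes_{A_{0}}A$, where $W_{q}$ is an $A_{0}$-bimodule such that $(W_{q})_{ih}=0$ for $i>h$ and each $e_{i}W_{q}$ has finite length as a right $A_{0}$-module. Then $N \otimes_{A}L_{q}=N \otimes_{A_{0}}W_{q} \otimes_{A_{0}}A$ is free and finitely generated.

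Suppose we have an exact sequence
$$
0 \to Z \to L_{q-1} \to \cdots \to L_{0} \to A \to 0,
$$
where $Z=A$ if $q=0$. The left modules $L_{p}e_{h}$ and $Ae_{h}$ are free, so the sequence splits as a sequence of left modules, and it stays exact under $N \otimes_{A}-$. Taking $N=S_{i}$, Schanuel's lemma and right Ext-finiteness show that $S_{i} \otimes_{A}Z=e_{i}(Z/A_{\geq 1}Z)$ is finitely generated, say in degrees at most $m_{i}$. Put
$$
W_{q}=\bigoplus_{i \leq h \leq m_{i}}Z_{ih}.
$$
Each $Z_{ih}$ is finite dimensional over $A_{hh}$. Indeed, $A$ is right locally finite, and for $q>0$ the space $Z_{ih}$ lies in $\bigoplus_{i \leq a \leq b \leq h}A_{ia} \otimes_{A_{aa}}(W_{q-1})_{ab} \otimes_{A_{bb}}A_{bh}$. So $e_{i}W_{q}$ has finite length. We have $Z=W_{q}A+A_{\geq 1}Z$, and induction on $h-i$ gives $Z_{ih} \subset AW_{q}A$. Thus $L_{q} \to Z$ is surjective, and the construction continues.
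\end{proof}

\begin{theorem} \label{thm.J}
Let $A$ be a connected $\Z$-algebra.
\begin{enumerate}
\item Suppose $A$ is right Ext-finite. Then $D\R\tau(A)$ is represented by a complex $J$ of $A$-$A$-bimodules, with $J^{q}=0$ for $q>0$ and every $e_{j}J^{q}$ injective in $\Gr A$, such that there is a natural isomorphism
$$
D\R\tau(M) \cong \uHom^{\bullet}_{A}(M,J)
$$
in $\Der(\Bimod(A-B))$ for all bounded below complexes $M$ of $B$-$A$-bimodules.
\item Conversely, suppose $A$ is right locally finite and some complex of bimodules $J$ satisfies $D\R\tau(M) \cong \uHom^{\bullet}_{A}(M,J)$ for every $M \in \Gr A$, naturally or not. Then $A$ is right Ext-finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be as in Lemma \ref{lemma.bimodres}. The complexes $F_{n}=(A/A_{\geq n}) \otimes_{A}L$ form an inverse system, and $e_{j}F_{n}$ is a resolution of $T_{j,n}$ by finitely generated free modules. Put
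$$
G=\varinjlim_{n}\uHom^{\bullet}_{A}(F_{n},A), \qquad J=DG.
$$
Each $G^{q}e_{j}$ is a direct limit of free left modules. It is therefore flat, and its dual $e_{j}J^{-q}$ is injective.

Let $M$ be bounded below, and let $M \to I$ be a bounded below injective resolution. Consider the maps of complexes of bimodules
$$
M \otimes_{A}G \to \varinjlim_{n}\uHom^{\bullet}_{A}(F_{n},M) \to \varinjlim_{n}\uHom^{\bullet}_{A}(F_{n},I) \leftarrow \varinjlim_{n}\uHom^{\bullet}_{A}(A/A_{\geq n},I).
$$
The first is an isomorphism, because the terms of $e_{j}F_{n}$ are finitely generated free and each total degree involves only finitely many of them. The second and third are quasi-isomorphisms, because $e_{j}F_{n}$ is K-projective and $e_{i}I$ is K-injective. The last complex is $\tau I$, so $M \otimes_{A}G \cong \R\tau(M)$. Applying $D$ gives the formula in (1), and the case $M=A$ gives $J \cong D\R\tau(A)$.

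In the situation of (2), for $q>0$ we have
$$
D\R^{q}\tau\Bigl(\bigoplus_{h}S_{h}\Bigr) \cong \prod_{h}H^{-q}\uHom^{\bullet}_{A}(S_{h},J) \cong \prod_{h}D\R^{q}\tau(S_{h})=0
$$
by Lemma \ref{lemma.bounded}. Now apply Proposition \ref{prop.extfinite}.
\end{proof}

\subsection{Arbitrary connected algebras}
We next prove the main result. Condition (4) below plays the role which weak proregularity plays in commutative algebra, where the perfect complexes are Koszul complexes (see \cite{VY}). It is also close in spirit to the proxy-smallness of \cite{DGI}.

\begin{theorem} \label{thm.ld}
For any connected $\Z$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item For every $\Z$-algebra $B$ and every $M \in \Der(\Bimod(B-A))$, the morphism
$$
\lambda_{M}:D\R\tau(M) \to \RuHom_{A}(M,D\R\tau(A))
$$
is an isomorphism in $\Der(\Bimod(A-B))$.
\item $\lambda_{S_{j}}$ is an isomorphism for every $j$.
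\item $\R\tau:\Der(\Gr A) \to \Der(\Gr A)$ commutes with direct sums.
\item For all $j$ and $n$, there is an $m \geq n$ such that the projection $T_{j,m} \to T_{j,n}$ factors in $\Der(\Gr A)$ through a perfect complex.
\end{enumerate}
If $A$ is right locally finite, they are also equivalent to the following.
\begin{enumerate}
\item[(5)] $A$ is right Ext-finite, and for all $j$ and $n$ there is a $q \geq 1$ such that the canonical map $\Ext^{q}(T_{j,n},M) \to \R^{q}\tau(M)_{j}$ is zero for every $M \in \Gr A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). It implies (3) as well, since it gives $\R\tau \cong - \lot \Gamma$. If (3) holds, then the complexes $M$ for which $\gamma_{M}$ is invertible form a triangulated subcategory of $\Der(\Gr A)$ which is closed under direct sums and contains every $P_{i}$. This subcategory is all of $\Der(\Gr A)$, and (1) follows because $e_{i}\gamma_{M}=\gamma_{e_{i}M}$.

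We show that (2) implies (4). For a right-bounded module $N$, Lemma \ref{lemma.bounded} shows that $\gamma_{N}$ is invertible if and only if $\varepsilon_{N}$ is. So $\varepsilon$ is invertible on simple modules. Its source and target commute with direct sums, so it is invertible on semisimple modules. The degree filtration of $N=T_{j,n}$ is finite with semisimple factors. Hence $\varepsilon_{N}$ and $\gamma_{N}$ are invertible, and in particular
$$
\varinjlim_{m}H^{0}(N \lot T_{j,m}^{\vee}) \to \varinjlim_{m}\Hom(T_{j,m},N)
$$
is surjective. The class of the identity of $N$ is therefore in the image. This means that for large $m$ the projection $T_{j,m} \to N$ is in the image of $H^{0}(\operatorname{ev}_{N,T_{j,m}})$, and Lemma \ref{lemma.ev}(2) gives (4).

We show that (4) implies (1). It suffices to treat $M \in \Der(\Gr A)$. A factorization $T_{j,m} \to C \to T_{j,n}$ with $C$ perfect gives a commutative diagram
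$$
\begin{CD}
H^{q}(M \lot T_{j,n}^{\vee}) @>>> H^{q}(M \lot C^{\vee}) @>>> H^{q}(M \lot T_{j,m}^{\vee}) \\
@VVV @VV{\cong}V @VVV \\
\Hom(T_{j,n},M[q]) @>>> \Hom(C,M[q]) @>>> \Hom(T_{j,m},M[q]),
\end{CD}
$$
in which the middle vertical is bijective by Lemma \ref{lemma.ev}(1). Thus the kernel of the left vertical is killed by the top row, and the image of the bottom row lies in the image of the right vertical. Hence the direct limit over $n$ of the left verticals is bijective. This limit is $H^{q}(\gamma_{M})_{j}$.

Finally, let $A$ be right locally finite. If (3) and (4) hold, then $A$ is right Ext-finite by Lemma \ref{lemma.bounded} and Proposition \ref{prop.extfinite}. The map in (5) factors through $\Hom(C,M[q])$, with $C$ a bounded complex of free modules as in (4). This group vanishes for all modules $M$ once $C^{-q}=0$, which proves (5).

Conversely, assume (5). The module $T_{j,n}$ has finite length, so it has a resolution $F$ by finitely generated free modules. Let $q$ be as in (5), let $\Omega$ be the $q$th syzygy, and let $C=(F_{q-1} \to \cdots \to F_{0})$. There is a triangle
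$$
C \to T_{j,n} \overset{\xi}{\to} \Omega[q] \to C[1].
$$
By (5) and (\ref{eqn.colim}), the composite of $\xi$ with some projection $T_{j,m} \to T_{j,n}$ is zero. That projection factors through $C$.
\end{proof}

We say that $A$ \emph{satisfies local duality} if conditions (1)--(4) hold.

\begin{corollary} \label{cor.suff}
A right Ext-finite connected $\Z$-algebra satisfies local duality in each of the following cases.
\begin{enumerate}
\item For each $j$ there is a $q \geq 1$, possibly depending on $j$, such that $\R^{q}\tau(M)_{j}=0$ for all $M \in \Gr A$.
\item Each $S_{j}$ has finite projective dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, condition (5) holds. In the second, every $T_{j,n}$ is perfect, so condition (4) holds.
\end{proof}

The first case contains \cite[Theorem 2.1]{MNc}.

\subsection{Examples}
The first example shows that finite cohomological dimension is not necessary for local duality, even in a single degree. The other two show that Ext-finiteness is not sufficient. In the first two, we describe $A_{ij}$ for $i,j \geq 0$. We set $A_{ii}=k$ for $i<0$ and let all other components with a negative index be zero.

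\begin{example} \label{ex.infinite}
Form a partially ordered set from a chain $c_{1}<c_{2}<\cdots$ by placing above each $c_{r}$ a separate copy $U_{r}$ of $\mathbb{N}^{r}$, with the product order and least element $o_{r}$. Every element has finitely many predecessors, so we may number the elements $0,1,2,\ldots$ compatibly with the order. Then $c_{1}$ has number $0$. Let $A$ be the incidence algebra: $A_{xy}=k$ if $x \leq y$ in the partial order, and $A_{xy}=0$ otherwise.

For $x \in U_{r}$, the module $S_{x}$ is resolved by a Koszul complex of length $r$. For $x=c_{r}$ there is a resolution
$$
0 \to P_{c_{r+1}} \oplus P_{o_{r}} \to P_{c_{r}} \to S_{c_{r}} \to 0.
$$
By Corollary \ref{cor.suff}(2), $A$ satisfies local duality.

Let $v=(1,\ldots,1) \in U_{r}$. These resolutions show that $\Ext^{q}(S_{x},P_{v})$ is $k$ for $(q,x)=(r,o_{r})$ and is zero otherwise. So $\Ext^{r}(-,P_{v})$ is exact on modules of finite length, and $\dim \Ext^{r}(N,P_{v})=\dim N_{o_{r}}$. By (\ref{eqn.colim}), $\R^{r}\tau(P_{v})_{0}=k$. Thus $\R^{r}\tau(A)e_{0} \neq 0$ for every $r \geq 1$.
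\end{example}

\begin{example} \label{ex.FI}
Let $\operatorname{char}k=0$, and consider FI-modules, that is, functors from finite sets and injections to vector spaces. Their category has projective generators $M(\mu)$ indexed by partitions, where $M(\mu)$ is freely generated by the Specht module of $\mu$. We have $\operatorname{End}M(\mu)=k$, and for $\mu' \neq \mu$ we have $\Hom(M(\mu'),M(\mu))=0$ unless $|\mu'|>|\mu|$. List the partitions as $\mu_{0},\mu_{1},\ldots$ in order of nondecreasing size, and put $A_{ij}=\Hom(M(\mu_{j}),M(\mu_{i}))$. Then $A$ is connected, and FI-modules are the same as $A$-modules supported in nonnegative degrees.

Each $M(\mu)$ is noetherian \cite[Theorem A]{CEFN}, and each $Ae_{j}$ is finite dimensional. So $A$ is noetherian on both sides, and hence Ext-finite. Each $M(\mu)$ is also injective \cite{SS}, \cite{GL}, and it has no simple submodule, because its structure maps are injective. Hence $\Gamma e_{0}$ is acyclic, and $\RuHom_{A}(S_{0},D\Gamma)$ vanishes in internal degree $0$. But $D\R\tau(S_{0})=S_{0}^{o}$. So the two sides of (\ref{eqn.ld}) are not even abstractly isomorphic.
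\end{example}

\begin{example} \label{ex.witt}
Let $\operatorname{char}k=0$, and let $\mathfrak{g}$ be the graded Lie algebra with basis $x_{1},x_{2},\ldots$, where $\deg x_{i}=i$ and $[x_{i},x_{j}]=(j-i)x_{i+j}$. By Goncharova's theorem \cite{Go}, $\dim H^{q}(\mathfrak{g},k)=2$ for all $q \geq 1$. So $U=U(\mathfrak{g})$ is an Ext-finite connected graded algebra.

Suppose $U/U_{\geq m} \to k$ factors through a perfect complex $C$. The ideal $\mathfrak{g}_{\geq m}$ acts trivially on $U/U_{\geq m}$, so over $U(\mathfrak{g}_{\geq m})$ the module $k$ is a retract of $C$. Since $U$ is free over $U(\mathfrak{g}_{\geq m})$, we get $H^{q}(\mathfrak{g}_{\geq m},k)=0$ for $q \gg 0$. As $\mathfrak{g}/\mathfrak{g}_{\geq m}$ is finite dimensional, the Hochschild--Serre spectral sequence gives $H^{q}(\mathfrak{g},k)=0$ for $q \gg 0$, a contradiction. So the $\Z$-algebra with $A_{ij}=U_{j-i}$ does not satisfy local duality.
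\end{example}

\section{The Artin--Schelter condition} \label{sec.gor}

In this section, $A$ is a locally finite connected $\Z$-algebra.

\begin{definition} \label{def.as}
$A$ satisfies the \emph{AS condition of type $(d,l)$} if, for all $i$,
$$
S_{i}^{\vee} \cong S^{o}_{i+l}[-d] \quad \mbox{and} \quad (S^{o}_{i+l})^{\vee} \cong S_{i}[-d].
$$
\end{definition}

Nothing is assumed here about generators, resolutions or homological dimensions. For a left or right module $N$ of finite length, put $N^{\dagger}=H^{d}(N^{\vee})$. Dualities like the following one are well known for regular algebras and categories; see for example \cite{MS}.

\begin{lemma} \label{lemma.dagger}
Suppose $A$ satisfies the AS condition of type $(d,l)$. For $N$ of finite length, $N^{\vee} \cong N^{\dagger}[-d]$ and $\delta_{N}$ is invertible. The functors $(-)^{\dagger}$ are inverse dualities between right and left modules of finite length.
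\end{lemma}

\begin{proof}
By induction on length, $N^{\vee}$ has cohomology only in degree $d$, and $N^{\dagger}$ has finite length. If $S$ is simple, then $S^{\vee\vee} \cong S$ and $\delta_{S} \neq 0$ by (\ref{eqn.nonzero}), so $\delta_{S}$ is invertible. By induction on length, $\delta_{N}:N \to N^{\vee\vee} \cong N^{\dagger\dagger}$ is invertible for all $N$, on either side.
\end{proof}

Let $A(l)$ be the $\Z$-algebra with $A(l)_{ij}=A_{i+l,j+l}$. One calls $A$ \emph{$l$-periodic} if there is an isomorphism $\nu:A \to A(l)$. Given $\nu$, let $\omega_{\nu}$ be the bimodule with
$$
(\omega_{\nu})_{ij}=A_{i+l,j}, \qquad a \cdot x \cdot b=\nu(a)xb.
$$
Thus $e_{i}\omega_{\nu}=P_{i+l}$ and $\omega_{\nu}e_{j} \cong Ae_{j-l}$.

\begin{proposition} \label{prop.nak}
If $A$ satisfies the AS condition of type $(d,l)$, then there is an isomorphism $\nu:A \to A(l)$ such that
$$
D\R\tau(A) \cong \omega_{\nu}[d] \quad \mbox{and} \quad \R\tau(A) \cong \R\tau^{o}(A)
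$$
in $\Der(\Bimod(A-A))$.
\end{proposition}

\begin{proof}
By (\ref{eqn.gamma}) and Lemma \ref{lemma.dagger}, $\Gamma \cong H[-d]$ for a bimodule $H$ with $He_{j}=\varinjlim_{n}T_{j,n}^{\dagger}$. The functor $\Phi(N)=D(N^{\dagger})$ is an autoequivalence of the category of right modules of finite length, and $\Phi(S_{i}) \cong S_{i+l}$. For $m>j$, write $P_{j}^{<m}=T_{j,m-j}$. Then
$$
e_{j}DH=\varprojlim_{m}\Phi(P_{j}^{<m}).
$$
The left action of $a \in A_{ij}$ on $DH$ is obtained by applying $\Phi$ to the maps $P_{j}^{<m} \to P_{i}^{<m}$ given by left multiplication by $a$.

Let ${\sf C}_{m}$ be the category of modules of finite length which vanish in degrees at least $m$. Membership in ${\sf C}_{m}$ depends only on composition factors, so $\Phi$ restricts to an equivalence ${\sf C}_{m} \to {\sf C}_{m+l}$. As $P_{j}^{<m}$ is the projective cover of $S_{j}$ in ${\sf C}_{m}$, we get $\Phi(P_{j}^{<m}) \cong P_{j+l}^{<m+l}$. The transition maps are surjective, so by lifting a generator successively we can choose these isomorphisms compatibly in $m$. They identify $e_{j}DH$ with $P_{j+l}$.

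Under these identifications, $a \in A_{ij}$ acts by an element $\nu(a)$ of $\Hom(P_{j+l},P_{i+l})=A_{i+l,j+l}$, and $\nu:A \to A(l)$ is a homomorphism. For $i \leq j<m$, its $(i,j)$ component is the map
$$
A_{ij}=\Hom(P_{j}^{<m},P_{i}^{<m}) \overset{\Phi}{\longrightarrow} \Hom(P_{j+l}^{<m+l},P_{i+l}^{<m+l})=A_{i+l,j+l},
$$
which is bijective. So $\nu$ is an isomorphism and $DH \cong \omega_{\nu}$.

For the second assertion, (\ref{eqn.adj}) gives
$$
H_{ij}=\varinjlim_{m,n}\Hom(T^{o}_{i,m},T_{j,n}^{\dagger}) \cong \varinjlim_{m,n}\Ext^{d}_{\Bimod(A-A)}(T^{o}_{i,m} \otimes_{k}T_{j,n},A).
$$
By naturality, the two actions of $A$ on $H$ correspond to the multiplication maps among the $T^{o}_{i,m}$ and among the $T_{j,n}$. The right-hand side is symmetric in left and right, so it also computes the only cohomology bimodule $\R^{d}\tau^{o}(A)$ of $\R\tau^{o}(A)$.
\end{proof}

\begin{theorem} \label{thm.gor}
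Let $A$ be a locally finite connected $\Z$-algebra satisfying the AS condition of type $(d,l)$. Then $A$ satisfies local duality on both sides. In particular,
$$
D\R\tau(M) \cong \RuHom_{A}(M,\omega_{\nu})[d]
$$
for all $M \in \Der(\Bimod(B-A))$. Moreover, $A$ is Ext-finite, $\tau$ and $\tau^{o}$ have cohomological dimension $d$, and every $e_{j}A$ and $Ae_{j}$ has injective dimension $d$.
\end{theorem}

\begin{proof}
By symmetry, it suffices to treat right modules. We verify condition (2) of Theorem \ref{thm.ld}. By Lemma \ref{lemma.bounded}, we must show that $\varepsilon_{S_{j}}$ is invertible.

For a module $N$, put $t(N)=H^{0}(N \lot \Gamma)$. By Proposition \ref{prop.nak} and adjointness,
$$
D(N \lot \Gamma e_{i}) \cong \RHom(N,P_{i+l})[d].
$$
If $N$ has finite length, the right-hand side has cohomology only in degree $0$. So for such modules $N \lot \Gamma \cong t(N)$, and $t$ is exact on them. The same formula gives $\dim_{k}t(S_{j})=\dim_{k}A_{j+l,j+l}$, which equals $\dim_{k}S_{j}$ by periodicity. It therefore suffices to show that $t(S_{j}) \to S_{j}$ is injective.

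Let $I=D(Ae_{j})$. This module is the union of its finite length submodules $D(T^{o}_{j,n})$, the first of which is isomorphic to $S_{j}$. Since $t$ commutes with direct limits and is exact on modules of finite length, $t(S_{j}) \to t(I)$ is injective. By naturality of $\varepsilon$, it now suffices to show that $\varepsilon_{I}$ is invertible.

By (\ref{eqn.gamma}), the degree $i$ part of $\varepsilon_{I}$ is the direct limit of the maps
\begin{equation} \label{eqn.stage}
I \lot T_{i,n}^{\vee} \to I \lot P_{i}^{\vee}.
\end{equation}
As $DI=Ae_{j}$, for any complex $Y$ of left modules there are natural isomorphisms
$$
D(I \lot Y) \cong \RHom(Y,Ae_{j})=(Y^{\vee})_{j}.
$$
So the dual of (\ref{eqn.stage}) is the map $(P_{i}^{\vee\vee})_{j} \to (T_{i,n}^{\vee\vee})_{j}$. By Lemma \ref{lemma.dagger}, biduality identifies this with the projection $(P_{i})_{j} \to (T_{i,n})_{j}$, which is bijective once $i+n>j$. Hence $\varepsilon_{I}$ is invertible.

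Theorem \ref{thm.ld} now shows that $A$ satisfies local duality and is right Ext-finite. For a module $M$, local duality reads
$$
D(\R^{d-q}\tau(M)_{j}) \cong \Ext^{q}(M,P_{j+l}) \qquad \mbox{for all } q \in \Z.
$$
The right-hand side vanishes for $q<0$, so $\tau$ has cohomological dimension at most $d$. The left-hand side vanishes for $q>d$, so $P_{j+l}$ has injective dimension at most $d$. The modules $M=P_{j+l}$ and $M=S_{j}$ show that both bounds are attained.
\end{proof}

\begin{corollary} \label{cor.graded}
Let $R$ be a locally finite $\mathbb{N}$-graded algebra with $R_{0}=k$. Suppose that the graded Ext spaces $\bigoplus_{q}\underline{\Ext}^{q}_{R}(k,R)$ and $\bigoplus_{q}\underline{\Ext}^{q}_{R^{op}}(k,R)$ are both one dimensional. Then $R$ is Ext-finite, hence finitely presented, and it has finite cohomological dimension and finite graded self-injective dimension on both sides. In particular, $R$ is AS-Gorenstein.
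\end{corollary}

\begin{proof}
Graded $R$-modules are the same as modules over the $\Z$-algebra with $A_{ij}=R_{j-i}$. By hypothesis, $S_{i}^{\vee} \cong S^{o}_{i+l}[-d]$ and $(S^{o}_{i})^{\vee} \cong S_{i-l'}[-d']$ for integers $d,l,d',l'$ independent of $i$. By (\ref{eqn.nonzero}), there is a nonzero morphism $S_{i} \to S_{i+l-l'}[d-d']$, so $d \geq d'$. By symmetry $d=d'$, and then $l=l'$. Now apply Theorem \ref{thm.gor}.
\end{proof}

Recall that $A$ is \emph{right coherent} if all $P_{j}$ and $S_{j}$ are coherent modules. We call $A$ \emph{coherent} if this holds on both sides. Every coherent module then has a resolution by finitely generated free modules \cite[Section 3.1]{MN}. So $\Der^{b}({\sf coh}\,A)$ is equivalent to the full subcategory of $\Der(\Gr A)$ consisting of complexes with bounded coherent cohomology.

\begin{corollary} \label{cor.duality}
If $A$ is locally finite and coherent and satisfies the AS condition, then
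$$
\RuHom_{A}(-,D\R\tau(A)):\Der^{b}({\sf coh}\,A) \leftrightarrow \Der^{b}({\sf coh}\,\widetilde{A^{op}}):\RuHom_{\widetilde{A^{op}}}(-,D\R\tau^{o}(A))
$$
are inverse dualities.
\end{corollary}

\begin{proof}
By Proposition \ref{prop.nak}, both functors are $\RuHom(-,\omega_{\nu})[d]$. The functors $\uHom(-,\omega_{\nu})$ preserve finitely generated free modules, and biduality is invertible on such modules because $\nu$ is bijective. By Theorem \ref{thm.gor}, every $e_{i}\omega_{\nu}$ and $\omega_{\nu}e_{j}$ has injective dimension $d$, so both derived functors are way-out in both directions. By \cite[I, Propositions 7.1 and 7.3]{Ha}, they preserve complexes with bounded coherent cohomology, and biduality is invertible on these complexes.
\end{proof}

\section{AS-regularity and ASF-regularity} \label{sec.reg}

In this section, $A$ is connected but is no longer assumed to be locally finite. The following notions come from \cite[Definitions 7.1 and 7.5]{MN}.

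\begin{definition}
\begin{enumerate}
\item $A$ is \emph{AS-regular of dimension $d$ and Gorenstein parameter $l$} if $\operatorname{pd}S_{i}=d$ for all $i$, and $\Ext^{q}(S_{i},P_{j})$ is one dimensional over $A_{ii}$ for $(q,j)=(d,i+l)$ and is zero otherwise.
\item $A$ is \emph{ASF-regular of dimension $d$ and Gorenstein parameter $l$} if $\sup_{i}\operatorname{pd}S_{i}=d$, and $\R^{q}\tau(P_{j})$ is isomorphic to $D(Ae_{j-l})$ for $q=d$ and is zero otherwise.
\end{enumerate}
\end{definition}

We fix $d$ and $l$ and omit them from the terminology.

\begin{lemma} \label{lemma.socle}
Suppose that $\operatorname{pd}S_{i} \leq d$ and that $\R^{q}\tau(P_{j})=0$ for $q<d$. Then $\Ext^{q}(S_{i},P_{j})=0$ for $q \neq d$, and $\Ext^{d}(S_{i},P_{j}) \cong \Hom(S_{i},\R^{d}\tau(P_{j}))$ as right $A_{ii}$-modules.
\end{lemma}

\begin{proof}
Let $I$ be a minimal injective resolution of $P_{j}$, so that the module of cocycles $Z^{q}$ is essential in $I^{q}$. If $\tau I^{q-1}=0$, then $\R^{q}\tau(P_{j})=Z^{q} \cap \tau I^{q}$. By induction, $\tau I^{q}=0$ for $q<d$, and $\R^{d}\tau(P_{j})=\tau Z^{d}$. Every map from $S_{i}$ lands in the torsion submodule of its target. Hence $\Ext^{q}(S_{i},P_{j})=0$ for $q<d$, and $\Ext^{d}(S_{i},P_{j})=\Hom(S_{i},Z^{d})=\Hom(S_{i},\tau Z^{d})$. The vanishing for $q>d$ holds by hypothesis.
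\end{proof}

The first step in the next proof adapts an argument of Stephenson and Zhang for graded algebras \cite[Proposition 3.1]{SZ}.

\begin{lemma} \label{lemma.perfect}
Suppose $A$ is AS-regular and each $A_{ii}$ is finite dimensional over $k$. Then $A$ is locally finite, it satisfies the AS condition of type $(d,l)$, and $\operatorname{pd}S_{i}^{o}=d$ for all $i$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal free resolution of $S_{i}$, so that $F_{d+1}=0$. Suppose $F_{q+1}$ is finitely generated. Write $F_{q}=F' \oplus F''$ with both summands free, where $F'$ is finitely generated and contains the image of $F_{q+1}$. Every map $F'' \to S_{h}$ lifts to $P_{h}$, and extending the lift by zero gives a cocycle $F_{q} \to P_{h}$. So the image of
$$
\Ext^{q}(S_{i},P_{h}) \to \Ext^{q}(S_{i},S_{h})=\Hom(F_{q},S_{h})
$$
contains $\Hom(F'',S_{h})$. Since $\bigoplus_{h}\Ext^{q}(S_{i},P_{h})$ is finite dimensional over $k$, the module $F''$ is finitely generated. By descending induction, every $F_{q}$ is finitely generated. Thus $S_{i}$ is perfect and $A$ is right Ext-finite. It follows that $A$ is right locally finite, and hence locally finite.

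We have $S_{i}^{\vee} \cong V[-d]$, where $V$ is a left module concentrated in degree $i+l$. As $(-)^{\vee}$ is a duality on perfect complexes, $\operatorname{End}V$ is a division ring. So the semisimple module $V$ is $S^{o}_{i+l}$, and biduality gives $(S^{o}_{i+l})^{\vee} \cong S_{i}[-d]$. This shows that $\operatorname{pd}S^{o}_{i+l} \geq d$. Equality holds because $\uHom^{\bullet}_{A}(F,A)[d]$ is a free resolution of $S^{o}_{i+l}$ of length $d$.
\end{proof}

\begin{theorem} \label{thm.reg}
Let $A$ be a connected $\Z$-algebra such that each $A_{ii}$ is finite dimensional over $k$. For fixed dimension $d$ and Gorenstein parameter $l$, the following are equivalent.
\begin{enumerate}
\item $A$ is AS-regular.
\item $\widetilde{A^{op}}$ is AS-regular.
\item $A$ is ASF-regular.
\item $\widetilde{A^{op}}$ is ASF-regular.
\item $\sup_{i}\operatorname{pd}S_{i}=d$, and $D\R\tau(A) \cong \omega_{\nu}[d]$ in $\Der(\Bimod(A-A))$ for some isomorphism $\nu:A \to A(l)$.
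\end{enumerate}
When they hold, $A$ is Ext-finite and $l$-periodic, it satisfies local duality on both sides, and $\R\tau(A) \cong \R\tau^{o}(A)$ in $\Der(\Bimod(A-A))$.
\end{theorem}

\begin{proof}
Assume (1). By Lemma \ref{lemma.perfect}, we may apply Proposition \ref{prop.nak} and Theorem \ref{thm.gor}. They give (5) and the final assertions. Since $A$ is locally finite, dualizing (5) gives $\R\tau(P_{j}) \cong D(\omega_{\nu}e_{j})[-d] \cong D(Ae_{j-l})[-d]$, which is (3). The space $\Ext^{d}(S^{o}_{i+l},Ae_{i})$ has $k$-dimension $\dim_{k}A_{ii}=\dim_{k}A_{i+l,i+l}$, so it is one dimensional over $A_{i+l,i+l}$. Together with Lemma \ref{lemma.perfect}, this gives (2).

Next assume (3) or (5). Then $\R^{q}\tau(P_{j})=0$ for $q \neq d$, and there is an embedding $\R^{d}\tau(P_{j}) \to D(Ae_{j-l})$ which is bijective in degree $j-l$. Under (5), this is the embedding of $\R^{d}\tau(P_{j})$ in its double dual, which is bijective in that degree because $A_{j-l,j-l}$ is finite dimensional. The socle of $D(Ae_{j-l})$ is its degree $j-l$ part. By Lemma \ref{lemma.socle},
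\begin{equation} \label{eqn.last}
\Ext^{q}(S_{i},P_{j}) \cong \begin{cases} \Hom_{k}(A_{ii},k) & \mbox{if $(q,j)=(d,i+l)$,} \\ 0 & \mbox{otherwise,} \end{cases}
\end{equation}
as right $A_{ii}$-modules. So $\operatorname{pd}S_{i}=d$ for all $i$, and since $A_{ii}$ is finite dimensional, (1) holds.

Applying these implications to $\widetilde{A^{op}}$ shows that (2) implies (1), and that (2) and (4) are equivalent.
\end{proof}

The hypothesis on $A_{ii}$ cannot be dropped. If $A=A_{0}$ and each $A_{ii}$ is a field extension of $k$ of infinite degree, then $A$ is AS-regular of dimension $0$ but is not ASF-regular. In the situation of \cite[Theorem 7.8]{MN}, however, the hypothesis is automatic.

\begin{corollary} \label{cor.last}
If $A$ is a coherent, ASF-regular, connected $\Z$-algebra, then the functors in Corollary \ref{cor.duality} are inverse dualities.
\end{corollary}

\begin{proof}
By Theorem \ref{thm.reg}, Lemma \ref{lemma.perfect} and Corollary \ref{cor.duality}, it suffices to show that each $A_{ii}$ is finite dimensional. The derivation of (\ref{eqn.last}) from ASF-regularity did not use this. So $S_{i}^{\vee} \cong V[-d]$, where $V$ is a left vector space over $A_{i+l,i+l}$ and $V \cong \Hom_{k}(A_{ii},k)$ as a right $A_{ii}$-module. By coherence and finiteness of $\operatorname{pd}S_{i}$, the module $S_{i}$ is perfect. Hence the division ring $A_{ii}=\operatorname{End}S_{i}$ acts as the full endomorphism ring of $V$. It follows that $V$ is one dimensional over $A_{i+l,i+l}$, and therefore over $A_{ii}$. Thus $A_{ii}$ and its $k$-dual have the same dimension, which forces this dimension to be finite.
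\end{proof}

\begin{remark}
We leave two questions open. We do not know whether an Ext-finite connected \emph{graded} algebra can satisfy local duality and have infinite cohomological dimension, as the $\Z$-algebra in Example \ref{ex.infinite} does. Nor do we know whether one half of Definition \ref{def.as} implies the other when the simple modules have infinite projective dimension.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} A. I. Bondal and A. E. Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. \textbf{42} (1994).

\bibitem{CEFN} T. Church, J. S. Ellenberg, B. Farb and R. Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. \textbf{18} (2014).

\bibitem{DW} Z.-C. Dong and Q.-S. Wu, \emph{Non-commutative Castelnuovo--Mumford regularity and AS-regular algebras}, J. Algebra \textbf{322} (2009).

\bibitem{DGI} W. G. Dwyer, J. P. C. Greenlees and S. Iyengar, \emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006).

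\bibitem{GL} W. L. Gan and L. Li, \emph{Coinduction functor in representation stability theory}, J. Lond. Math. Soc. \textbf{92} (2015).

\bibitem{Go} L. V. Goncharova, \emph{The cohomologies of Lie algebras of formal vector fields on the line}, Funct. Anal. Appl. \textbf{7} (1973).

\bibitem{Ha} R. Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem{Kr} H. Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. \textbf{141} (2005).

\bibitem{LPWZ} D.-M. Lu, J. H. Palmieri, Q.-S. Wu and J. J. Zhang, \emph{Koszul equivalences in $A_{\infty}$-algebras}, New York J. Math. \textbf{14} (2008).

\bibitem{MS} R. Mart\'inez-Villa and \O. Solberg, \emph{Artin--Schelter regular algebras and categories}, J. Pure Appl. Algebra \textbf{215} (2011).

\bibitem{Mi} Y. Mizuno, \emph{Dualizing complexes over $\Z$-algebras}, arXiv:2509.13073.

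\bibitem{MN} I. Mori and A. Nyman, \emph{Local duality for connected $\Z$-algebras}, J. Pure Appl. Algebra \textbf{225} (2021), 106676; arXiv:1910.06301.

\bibitem{MNc} I. Mori and A. Nyman, \emph{Corrigendum to ``Local duality for connected $\Z$-algebras''}, available at \texttt{faculty.nymana.wwu.edu/corrigendumldsub.pdf}.

\bibitem{MN2} I. Mori and A. Nyman, \emph{A categorical characterization of quantum projective $\Z$-spaces}, arXiv:2307.15253.

\bibitem{SS} S. V. Sam and A. Snowden, \emph{GL-equivariant modules over polynomial rings in infinitely many variables}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{SZ} D. R. Stephenson and J. J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997).

\bibitem{VdB} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra \textbf{195} (1997).

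\bibitem{VdBq} M. Van den Bergh, \emph{Noncommutative quadrics}, Int. Math. Res. Not. (2011), no. 17.

\bibitem{VY} R. Vyas and A. Yekutieli, \emph{Weak proregularity, weak stability, and the noncommutative MGM equivalence}, J. Algebra \textbf{513} (2018).

\bibitem{Ye} A. Yekutieli, \emph{Dualizing complexes over noncommutative graded algebras}, J. Algebra \textbf{153} (1992).

\end{thebibliography}

\end{document}
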